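\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bc}{{\mathbb{C}}}
\newcommand{\bz}{{\mathbb{Z}}}
\newcommand{\fe}{{\mathfrak{e}}}
\newcommand{\css}{{\mathcal{S}}}
\newcommand{\cn}{{\mathcal{N}}}
\newcommand{\oo}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\di}{d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transfer of Lieb--Thirring inequalities]
{A Blaschke-type condition with integral bounds. Transfer of Lieb--Thirring inequalities to complex perturbations of finite-band operators}
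\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Lieb--Thirring inequality for selfadjoint perturbations of an arbitrary finite-band operator implies the same inequality for complex perturbations, provided its exponents exceed $1/2$. No power is lost at the band edges, the extra weight along the bands is optimal, and the number $1/2$ cannot be lowered. This yields Lieb--Thirring inequalities in the gaps for complex $L^p$ perturbations of periodic Schr\"odinger operators on $\br^d$, $p>(d+1)/2$, and for complex $\ell^p$ perturbations of finite-band Jacobi matrices, $p>1$. The main tool is a Blaschke-type condition in which pointwise growth bounds are replaced by integral ones.

Nothing of this kind holds for embedded eigenvalues. In every dimension and for the same $p$, we exhibit an explicit potential of arbitrarily small $L^p$ norm with a whole interval of positive eigenvalues.
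\end{abstract}

\maketitle

\section*{Introduction}

Fix $n\ge0$ and $-\infty<\alpha_1<\beta_1<\dots<\alpha_{n+1}<\beta_{n+1}\le+\infty$, and put
\begin{equation}\label{e01}
\fe=\br\cap\bigcup_{j=1}^{n+1}[\alpha_j,\beta_j],\qquad \oo=\bc\setminus\fe .
\end{equation}
Thus the last band may be a half-line. Let $e$ be the set of finite endpoints of the bands. We measure how close a point is to the interior of a band by the ratio of distances
$$
\delta(z)=\frac{\di(z,\fe)}{\di(z,e)}\in(0,1],\qquad \oo_\ka=\{z\in\oo:\ \delta(z)\ge\ka\}.
$$
On $\br\setminus\fe$ we have $\delta=1$. Given positive exponents $\g_a$, $a\in e$, and $\g_\infty$, define a weight and a measure by
\begin{equation}\label{e02}
w(z)=\langle z\rangle^{\g_\infty}\prod_{a\in e}\Big(\frac{|z-a|}{\langle z\rangle}\Big)^{\g_a},\qquad
d\nu(z)=\frac{w(z)\,dm(z)}{\di^2(z,e)},
\end{equation}
where $\langle z\rangle=(1+|z|^2)^{1/2}$ and $m$ is the area. If all exponents equal $\g$, then $w\asymp\di^\g(\cdot,e)$. Zeros and eigenvalues are always repeated according to their (algebraic) multiplicity.

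We begin with a statement about the zero set $Z_f$ of an analytic function.

\begin{theorem}\label{t1}
Let all exponents in \eqref{e02} exceed $1/2$, and let $p\ge1$. Suppose that $f\not\equiv0$ is analytic in $\oo$ and
\begin{equation}\label{e03}
\int_{\{\ka\le\delta\le2\ka\}}\log^+|f|\,d\nu\le K\ka^{2-p},\qquad 0<\ka\le1/2.
\end{equation}
Suppose also that for every $\ka>0$ there is $R$ with
\begin{equation}\label{e04}
\int_{\oo_\ka\cap\{|z|>R\}}\big|\log|f|\big|\,d\nu<\infty .
\end{equation}
Then
\begin{equation}\label{e05}
\sum_{\la\in Z_f\cap\oo_\ka}w(\la)\le CK\ka^{-p},\qquad 0<\ka\le1 .
\end{equation}
\end{theorem}

Condition \eqref{e04} normalizes $f$ at infinity; the value of the integral does not enter the estimate. Unless stated otherwise, the positive constants $C,c$ depend only on $\fe$, $p$ and the exponents.

\medskip

Now let $A_0$ be a selfadjoint operator on a Hilbert space with $\s(A_0)\subset\fe$. Let $W\ge0$ be bounded and relatively compact with respect to $A_0$. We say that an operator $B$ is \emph{dominated} by $W$ if
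$$
|\langle Bf,g\rangle|^2\le\langle Wf,f\rangle\langle Wg,g\rangle\quad\text{for all }f,g.
$$
A complex potential $V$ is dominated by $|V|$, and any $B$ is dominated by $|B|+|B^*|$. The spectrum of $A=A_0+B$ in $\oo$ consists of isolated eigenvalues of finite multiplicity, and we denote it by $\s_\oo(A)$. The following transfer principle is the main result of the paper.

\begin{theorem}\label{t2}
Let all exponents in \eqref{e02} exceed $1/2$, and let $p>1$. Assume the selfadjoint Lieb--Thirring inequality
\begin{equation}\label{e06}
\sum_{\mu\in\s_\oo(A_0+tW)}w(\mu)\le M|t|^p,\qquad t\in\br .
\end{equation}
Then for every $B$ dominated by $W$ and $A=A_0+B$,
\begin{equation}\label{e07}
\sum_{\la\in\s_\oo(A)\cap\oo_\ka}w(\la)\le CM\ka^{-p},\qquad 0<\ka\le1 .
\end{equation}
Consequently, for each nonincreasing integrable function $h\ge0$ on $[0,\infty)$,
\begin{equation}\label{e08}
\sum_{\la\in\s_\oo(A)}w(\la)\,\delta^p(\la)\,h\Big(\log\frac1{\delta(\la)}\Big)\le C_hM,
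\end{equation}
where $C_h=C\big(h(0)+\int_0^\infty h\big)$.
\end{theorem}

The constants do not depend on $A_0$ or $W$. Real eigenvalues lie in $\oo_1$, so \eqref{e07}, applied to the multiples of $W$, gives back \eqref{e06}. In other words, the selfadjoint and the complex inequalities are equivalent. Since only the inclusion $\s(A_0)\subset\fe$ is required, the theorem applies to any finite collection of gaps of any semibounded operator.

We state two applications; in them the constants may depend on $A_0$. First let $A_0=-\Delta+Q$ on $\br^d$, where $Q$ is real, bounded and periodic. Let $\fe$ be $\s(A_0)$ with all but finitely many gaps filled in. Choose $\vartheta_a\in[0,d/2]$ so that the integrated density of states $N$ satisfies
\begin{equation}\label{e09}
N(a+s)-N(a-s)\le Cs^{\vartheta_a},\qquad a\in e,\quad 0<s\le1 .
\end{equation}
One can always take $\vartheta_a=0$, and at a nondegenerate edge one can take $\vartheta_a=d/2$.

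\begin{corollary}\label{c1}
Let $d\ge1$, $p>(d+1)/2$, $\g_a=p-\vartheta_a$ and $\g_\infty=p-d/2$. For every complex $V\in L^p(\br^d)$, inequalities \eqref{e07} and \eqref{e08} hold for $A=A_0+V$ with $M=\|V\|_p^p$. In particular, if all edges are nondegenerate, then
\begin{equation}\label{e010}
\sum_{\la\in\s_\oo(A)}\frac{\di^p(\la,\fe)}{\di^{d/2}(\la,e)}\,h\Big(\log\frac{\di(\la,e)}{\di(\la,\fe)}\Big)\le C_h\int_{\br^d}|V|^p\,dx .
\end{equation}
\end{corollary}

\begin{corollary}\label{c2}
Let $\fe$ be bounded, and let $J_0$ be a Jacobi matrix on $\ell^2(\bz)$ from its isospectral torus, for instance a periodic one with spectrum $\fe$. Let $B=(B_{jk})$ be a complex tridiagonal matrix and $p>1$. Then
$$
\sum_{\la\in\s_\oo(J_0+B)}\frac{\di^p(\la,\fe)\,\langle\la\rangle^{1/2}}{\di^{1/2}(\la,e)}\,h\Big(\log\frac{\di(\la,e)}{\di(\la,\fe)}\Big)\le C_h\sum_{j,k}|B_{jk}|^p .
$$
\end{corollary}

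\begin{remark}\label{r1}
The power $\ka^{-p}$ in \eqref{e07} cannot be improved and the integrability of $h$ cannot be dropped, already for the free Schr\"odinger and Jacobi operators \cite{bs,bo,bp}. Theorem \ref{t2} is false if some $\g_a<1/2$; an abstract example is given in Proposition \ref{p32}. We do not settle the endpoint cases $\g_a=1/2$ and $p=1$.
\end{remark}

It is natural to ask whether the eigenvalues lying on $\fe$ obey any bound of this sort. They do not: for the same values of $p$ they need not even be countable. Write $x=(x_1,x')\in\br\times\br^{d-1}$.

\begin{theorem}\label{t3}
For every $d\ge1$ and $E_0>0$ there is $g>0$ such that, for all $b\ge1$, each point of $(0,E_0]$ is an eigenvalue of $-\Delta+V_b$ in $L^2(\br^d)$, where
$$
V_b(x)=-\frac{g}{b+|x'|^2+2ix_1}\,.
$$
Moreover, $\|V_b\|_p\to0$ as $b\to\infty$ for every $p>(d+1)/2$.
\end{theorem}

The range of $p$ is the right one: for $d\ge2$ and $d/2<p\le(d+1)/2$, a potential of small $L^p$ norm cannot produce the eigenvalue $E_0$, see \cite{fs2}.

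\smallskip
Blaschke-type conditions with pointwise growth bounds were introduced into this subject by Borichev--Golinskii--Kupin \cite{bgk}. Golinskii--Kupin \cite{gk} carried them over to finite-band sets and obtained an eigenvalue bound with the power $p+1+\eps$ for perturbations in the Schatten class $\css_p$. Hansmann \cite{ha} then proved the bound $\sum\di^p(\la,\s(A_0))\le C_p\|B\|_{\css_p}^p$, $p>1$. Bounds of this generality do not see the gain of $d/2$ in the exponent at a band edge, which is the point of a Lieb--Thirring inequality.

For selfadjoint perturbations this gain was established in gaps by Hundertmark--Simon \cite{hs} and Frank--Simon \cite{fs1}. For complex perturbations of finite-band Jacobi matrices, Christiansen--Zinchenko \cite{cz} obtained it up to a loss of $\eps$, extending Hansmann--Katriel \cite{hk}. We know of no earlier result without a loss at an inner edge of a periodic operator.

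For $Q=0$, inequality \eqref{e010} was known when $\g=p-d/2\ge1$. It goes back to Frank--Laptev--Lieb--Seiringer \cite{flls} and Demuth--Hansmann--Katriel \cite{dhk}, and the optimal weight is due to B\"ogli \cite{bo}. B\"ogli--Petpradittha \cite{bp} proved the analogue for the free Jacobi matrix when $p\ge3/2$. These proofs rest on a comparison with real parts of the operator, which does not reach inner gaps and requires $\g\ge1$. Cuenin and Frank \cite[Question 1]{cf} asked what happens for $\g<1$; see also \cite{bp2}. As a by-product, \eqref{e010} answers their question affirmatively for $1/2<\g<1$.

Some of our tools are borrowed. The potential-theoretic approach to zeros is that of Favorov--Golinskii \cite{fg}. The determinant of $I-K^k$ is a standard device in resonance counting \cite{zw}. Lemma \ref{l22} is a variant of the weak-type estimates for operator-valued Herglotz functions \cite{na}. The potential $V_b$ has the parabolic shape of the examples of Ionescu--Jerison \cite{ij} and Frank--Simon \cite{fs2}, which have one prescribed positive eigenvalue. The use of potentials analytic in a half-plane comes from Gasymov \cite{ga} and Horsley--Artoni--La Rocca \cite{hal}.

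\smallskip
For a compact operator $T$, we write $n(\tau,T)$ for the number of singular values greater than $\tau$ and $\Sigma(\tau,T)$ for their sum. If $T=T^*$, then $n_+(\tau,T)$ counts the eigenvalues greater than $\tau$. Recall that $n(\tau_1+\tau_2,T_1+T_2)\le n(\tau_1,T_1)+n(\tau_2,T_2)$, and likewise for $n_+$. Open disks are denoted by $D(z,r)$.

\section{A Blaschke-type condition with integral bounds}

Here we prove Theorem \ref{t1}. Put $v=\log|f|=v^+-v^-$. The starting point is the identity
\begin{equation}\label{e11}
2\pi\sum_{\la\in Z_f}\phi(\la)=\int v\,\Delta\phi\,dm,\qquad \phi\in C_c^\infty(\oo).
\end{equation}
By \eqref{e03}, $\int_{\oo_\ka}v^+d\nu\le C_\ka K$ for each $\ka$. The main task is to obtain the same bound for $v^-$.

\begin{lemma}\label{l11}
Let $O$ be a domain, $X\subset O$ a compact set, and $D\subset O$ a disk. For every subharmonic $u\not\equiv-\infty$ in $O$,
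$$
\int_Xu^-\,dm\le C(O,X,D)\Big(\int_Ou^+\,dm+\int_Du^-\,dm\Big).
$$
\end{lemma}

\begin{proof}
Suppose that $D(z_0,3r)\subset O$ and that $D'\subset D(z_0,r)$ is a disk. Take $z\in D'$ at which $u^-$ does not exceed its mean over $D'$. The mean value inequality on $D(z,2r)$ gives
$$
\int_{D(z_0,r)}u^-\,dm\le\int_Ou^+\,dm+\frac{4\pi r^2}{m(D')}\int_{D'}u^-\,dm .
$$
Finitely many chains of overlapping disks of this kind start in $D$ and cover $X$.
\end{proof}

\begin{lemma}\label{l12}
For each $\ka>0$ we have $\int_{\oo_\ka}|v|\,d\nu\le C_\ka K$.
\end{lemma}

\begin{proof}
\emph{A model weight.} Let $\g>1/2$, and fix $\omega\in(1/2,\g)$. Extend $\cos\omega\theta$, $|\theta|\le\pi/(2\omega)$, by zero and mollify it. As $\pi/(2\omega)<\pi$, we get $g\in C_c^\infty(-\pi,\pi)$ with
$$
g\ge0,\qquad g(0)>0,\qquad g''+\omega^2g\ge0 .
$$
This is the only place where the number $1/2$ is used. The function $\Phi(re^{i\theta})=r^\g g(\theta)$ satisfies
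$$
\Delta\Phi=r^{\g-2}(g''+\g^2g)\ge(\g^2-\omega^2)r^{-2}\Phi .
$$
Also $|\nabla\Phi|^2\le Cr^{\g-2}\Phi$, because $(g')^2\le Cg$.

Take a smooth convex $\Psi$ with $\Psi=0$ on $(-\infty,1]$ and $\Psi'=1$ on $[2,\infty)$, and put $\Phi_\eps=\eps\Psi(\Phi/\eps)$. This function vanishes near the origin and outside a fixed sector $|\theta|\le\theta_0<\pi$. Since
$$
\Delta\Phi_\eps=\Psi'(\Phi/\eps)\Delta\Phi+\eps^{-1}\Psi''(\Phi/\eps)|\nabla\Phi|^2,
$$
we have, uniformly in $\eps$,
\begin{equation}\label{e12}
0\le\Phi_\eps\le Cr^\g,\qquad|\nabla\Phi_\eps|\le Cr^{\g-1},\qquad 0\le\Delta\Phi_\eps\le Cr^{\g-2}.
\end{equation}
Moreover, for some $\theta_1>0$,
\begin{equation}\label{e13}
\Delta\Phi_\eps\ge cr^{\g-2}\qquad\text{if }|\theta|\le\theta_1\text{ and }r^\g\ge C\eps .
\end{equation}
Below, $\chi$ is a smooth function with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

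\emph{A sector at infinity.} Take $\g=\g_\infty$, $r=|z-\alpha_1|$ and $\phi(z)=\Phi_1(\alpha_1-z)\chi(r/R)$. The support of $\Phi_1(\alpha_1-\cdot)$ lies in a fixed set $\oo_{\ka_0}$, and on it $r^{\g-2}dm\asymp d\nu$. The left side of \eqref{e11} is nonnegative. By \eqref{e04} and \eqref{e12}, the terms with derivatives of $\chi$ tend to zero as $R\to\infty$. Hence
$$
\int v^-(z)\,(\Delta\Phi_1)(\alpha_1-z)\,dm\le\int v^+(z)\,(\Delta\Phi_1)(\alpha_1-z)\,dm\le CK .
$$
By \eqref{e13}, the $\nu$-integral of $v^-$ over $\{|\arg(\alpha_1-z)|\le\theta_1,\ r\ge C\}$ is at most $CK$. Since $\oo$ is connected, Lemma \ref{l11} now gives
\begin{equation}\label{e14}
\int_X|v|\,dm\le C_XK\qquad\text{for every compact }X\subset\oo .
\end{equation}

\emph{Sectors at the edges.} Let $a\in e$ and $r=|z-a|$. Put $\zeta=a-z$ if $a$ is a left endpoint and $\zeta=z-a$ otherwise, so that the adjacent band lies on the negative $\zeta$-axis. Fix $r_0$ so small that $D(a,8r_0)$ contains no other point of $e$. Take $\g=\g_a$ and $\phi=\Phi_\eps(\zeta)\chi(r/r_0)$. Again the support lies in a fixed $\oo_{\ka_0}$, and on it $r^{\g-2}dm\asymp d\nu$.

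The terms with derivatives of $\chi$ are bounded uniformly in $\eps$ and supported in a fixed compact subset of $\oo$. By \eqref{e14} they contribute at most $CK$ to \eqref{e11}. Arguing as before and letting $\eps\to0$, we find that the $\nu$-integral of $v^-$ over $\{|\arg\zeta|\le\theta_1,\ r\le r_0\}$ is at most $CK$.

\emph{Opening the sectors.} For small dyadic $s$, apply Lemma \ref{l11} with
\begin{gather*}
X=\{s\le|\zeta|\le2s,\ |\arg\zeta|\le\pi-\ka/2\},\\
O=\{s/2<|\zeta|<4s,\ |\arg\zeta|<\pi-\ka/4\},
\end{gather*}
and with a disk $D$ of radius $\asymp s$ in $O\cap\{|\arg\zeta|\le\theta_1\}$. By scaling, the constant does not depend on $s$. The density of $\nu$ is comparable to a constant on $O$, and $O\subset\oo_{c\ka}$. Summation over $s$ gives the required bound on the part of $\oo_\ka$ near $a$.

For large $s$ we do the same with $\zeta=\alpha_1-z$, using full annuli if $\fe$ is bounded. The rest of $\oo_\ka$ is covered by \eqref{e14}.
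\end{proof}

\noindent{\it Proof of Theorem \ref{t1}.}
First fix $\ka$. Cover $\oo_\ka$ by disks of radii $c\ka\di(\cdot,e)$ whose doubles lie in $\oo_{\ka/2}$ and have bounded overlap. By \eqref{e11}, the number of zeros in such a disk is at most $C$ times the mean of $|v|$ over its double. So Lemma \ref{l12} yields
\begin{equation}\label{e15}
\sum_{\la\in Z_f\cap\oo_\ka}w(\la)\le C_\ka K .
\end{equation}

It remains to find the dependence on small $\ka$, say $\ka\le1/8$. Let $(\alpha,\beta)$ be the interior of a band, and let $z=x+iy$ with $\alpha<x<\beta$. Put
$$
\ell(x)=\frac{(x-\alpha)(\beta-x)}{\beta-\alpha},\qquad t=\frac{|y|}{\ell(x)},
$$
with $\ell(x)=x-\alpha$ if $\beta=\infty$. We have $\delta\le t$. Where $t\le1$, we also have $\delta\asymp t$, $\ell(x)\asymp\di(z,e)$ and $w(x)\asymp w(z)$. Furthermore, $|\ell'|+|\ell\ell''|\le C$ and $\ell|w'|+\ell^2|w''|\le Cw$ on the band. Therefore, for a smooth function $g$ and $0<t\le1$,
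\begin{equation}\label{e16}
\Delta\big(w(x)g(t)\big)=\frac{w(x)}{\ell^2(x)}\Big(\big(1+t^2(\ell')^2\big)g''(t)+\rho\Big),\quad|\rho|\le C_0(|g'|+|g|).
\end{equation}

Let $b\le C/\ka$ be a smooth probability density supported in $[\ka,2\ka]$. Put $L=2C_0+1$ and
$$
g(t)=\int_0^tb(u)\big(e^{L(t-u)}-1\big)\,du .
$$
Then $0\le g\le g'$ and $g''=Lb+Lg'$, so the Laplacian \eqref{e16} is nonnegative. It vanishes for $t<\ka$, and for $\ka\le t\le1$ it is at most $C(b(t)+1)w/\ell^2$. Also $g(t)\ge\ka$ for $t\ge3\ka$.

Take $\phi=w(x)g(t)\chi(2t)$, extended by zero. Its support is not compact in $\oo$, so we multiply it by cutoffs in $x$ that remove shrinking neighborhoods of $\alpha$ and $\beta$. The resulting errors in \eqref{e11} are bounded by $C_\ka$ times the $\nu$-integral of $|v|$ over parts of $\oo_{c\ka}$ that shrink to the empty set. They tend to zero by Lemma \ref{l12}. Thus
\begin{align*}
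\ka\sum_{\substack{\la\in Z_f\\ 3\ka\le t\le1/2}}w(\la)
&\le\frac C\ka\int_{\{\ka\le t\le2\ka\}}v^+d\nu+C\int_{\{\ka\le t\le1/2\}}v^+d\nu\\
&\qquad+C\int_{\{1/2\le t\le1\}}|v|\,d\nu .
\end{align*}
By \eqref{e03}, the first term is at most $CK\ka^{1-p}$. So is the second one, after summation over dyadic layers, since $p\ge1$. The third term is at most $CK$ by Lemma \ref{l12}.

Finally, the points with $t>1/2$ and the points not lying over the interior of a band belong to a fixed set $\oo_{\ka_0}$, where \eqref{e15} applies. This proves \eqref{e05}.
\hfill$\Box$

\section{Birman--Schwinger operators and determinants}

The goal of this section is to derive Theorem \ref{t2} from Theorem \ref{t1}. Put $G=W^{1/2}$, so that $B=GUG$ with $\|U\|\le1$. Introduce the compact operators
$$
F(z)=G(A_0-z)^{-1}G,\qquad T_a(s)=G(|A_0-a|+s)^{-1}G,
$$
where $z\in\oo$, $a\in e$ and $s>0$. Note that $T_a(s)$ decreases in $s$. Let $w_a(s)=s^{\g_a}$ for $s\le1$ and $w_a(s)=s^{\g_\infty}$ for $s\ge1$. Then $w(z)\asymp w_a(|z-a|)$ whenever $a$ is a point of $e$ nearest to $z$.

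Assumption \eqref{e06} enters only through the next lemma.

\begin{lemma}\label{l21}
Inequality \eqref{e06} implies
\begin{equation}\label{e21}
\int_0^\infty n(\tau,T_a(s))\,w_a(s)\,\frac{ds}s\le CM\tau^{-p},\qquad a\in e,\quad\tau>0 .
\end{equation}
\end{lemma}

\begin{proof}
By the Birman--Schwinger principle, $n(\tau,T_{\alpha_1}(s))$ is the number of eigenvalues of $A_0-W/\tau$ below $\alpha_1-s$. This gives \eqref{e21} for $a=\alpha_1$.

Fix $s_0\le1$ not exceeding half the length of any gap, and put $T_0=T_{\alpha_1}(s_0)$. By monotonicity in $s$,
\begin{equation}\label{e22}
n(\tau,T_0)\le CM\tau^{-p}.
\end{equation}
For $s\ge s_0$ and any $a$, we have $T_a(s)\le CT_{\alpha_1}(s)$ and $w_a(s)\asymp w_{\alpha_1}(s)$. So only the range $s<s_0$ remains.

Let $a=\alpha_j$, $j\ge2$. For $x\in\fe$ and $s\le s_0$,
$$
\frac1{|x-a|+s}\le\frac1{x-(a-s)}+\frac C{x-\alpha_1+s_0},
$$
whence $T_a(s)\le F(a-s)+CT_0$. Also $F(a-s_0)\le CT_0$.

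The positive eigenvalues of $F(E)$, in decreasing order, are continuous nondecreasing functions of $E$ in the gap. The multiplicity of $\tau$ as an eigenvalue of $F(E)$ equals that of $E$ as an eigenvalue of $A_0-W/\tau$. Hence
$$
n_+(\tau,F(a-s))\le n_+(\tau,F(a-s_0))+\#\big(\s_\oo(A_0-W/\tau)\cap[a-s_0,a-s)\big).
$$
Integrate against $s^{\g_a-1}ds$ over $(0,s_0)$ and use \eqref{e06} and \eqref{e22}. This gives \eqref{e21} for $a=\alpha_j$. For $a=\beta_j$ the proof is the same, with $-F(a+s)$ and $A_0+W/\tau$.
\end{proof}

A pointwise resolvent bound near the bands would lose one power of $\ka$. We recover it by averaging along horizontal lines.

\begin{lemma}\label{l22}
Let $Y$ be compact, $y\neq0$ and $\s>0$. Then, with an absolute constant $C$,
$$
\int_\br n\big(\s,Y^*(A_0-x-iy)^{-1}Y\big)\,dx\le\frac C\s\,\Sigma\Big(\frac{\s|y|}4,Y^*Y\Big).
$$
\end{lemma}

\begin{proof}
We may assume $y>0$. Let $P$ be the spectral projection of $Y^*Y$ for $(\s y/4,\infty)$. Put $Y_1=YP$, $Y_2=Y-Y_1$ and $R=(A_0-x-iy)^{-1}$. Then
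$$
\|Y_2\|^2\le\s y/4,\qquad S:=\|Y_1\|_{\css_2}^2=\Sigma(\s y/4,Y^*Y).
$$
We estimate $n(\s/4,Y_i^*RY_j)$ for the four pairs $(i,j)$. It vanishes for $i=j=2$. Next,
$$
\int_\br n(\s/4,Y_2^*RY_1)\,dx\le\frac{16\|Y_2\|^2}{\s^2}\int_\br\|RY_1\|^2_{\css_2}\,dx\le\frac{4\pi S}\s,
$$
and the same bound holds for $Y_1^*RY_2$.

Finally, $F_1(z)=4\s^{-1}Y_1^*(A_0-z)^{-1}Y_1$ is a matrix function on the range of $P$ with $\im F_1\ge0$ in the upper half-plane. We have
$$
(I-iF_1)^*(I-iF_1)=I+F_1^*F_1+2\im F_1\ge I+F_1^*F_1 .
$$
So $H=\log|\det(I-iF_1)|$ is harmonic, and $H\ge\frac12(\log2)\,n(1,F_1)\ge0$. Since $\eta H(i\eta)\to4S/\s$ as $\eta\to\infty$, the function $H$ is the Poisson integral of a measure of mass $4\pi S/\s$. Thus $\int H(x+iy)\,dx=4\pi S/\s$, which completes the proof.
\end{proof}

\begin{lemma}\label{l23}
If $p>1$ and \eqref{e21} holds, then for $\s>0$ and $0<\ka\le1/2$,
$$
\int_{\{\ka\le\delta\le2\ka\}}n(\s,F(z))\,d\nu(z)\le CM\ka^{2-p}\s^{-p}.
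$$
\end{lemma}

\begin{proof}
We use the following observation. If $X$ is compact and $\|\Theta\|\le C_1$, then
\begin{equation}\label{e23}
n(\s,X^*\Theta X)\le2n(\s/C_1,X^*X)\le2C_1\s^{-1}\Sigma(\s/C_1,X^*X).
\end{equation}
Indeed, let $P$ be the spectral projection of $X^*X$ for $(\s/C_1,\infty)$. Then $X^*\Theta X$ differs from $(I-P)X^*\Theta X(I-P)$, which has norm at most $\s$, by an operator of rank at most twice that of $P$.

For $a\in e$ and dyadic $r$, let $S_{a,r}$ be the part of the layer $\{\ka\le\delta\le2\ka\}$ on which $r\le\di(z,e)=|z-a|<2r$. We claim that
\begin{equation}\label{e24}
\int_{S_{a,r}}n(\s,F(z))\,dm\le C\ka r^2\s^{-1}\Sigma(c\s\ka,T_a(r)).
\end{equation}
If $\ka\ge1/4$, then $|x-z|\ge c(|x-a|+r)$ for $x\in\fe$ and $z\in S_{a,r}$. So \eqref{e24} follows from \eqref{e23} with $X=(|A_0-a|+r)^{-1/2}G$.

If $\ka<1/4$, then $\delta<1$ on $S_{a,r}$. Hence $\re z\in\fe$ and $\ka r\le|\im z|\le4\ka r$. Let $E$ be the spectral projection of $A_0$ for $[a-4r,a+4r]$, and write
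$$
F(z)=G(I-E)(A_0-z)^{-1}G+Y^*(A_0-z)^{-1}Y,\qquad Y=EG .
$$
The first term is estimated by \eqref{e23} as before, and $m(S_{a,r})\le C\ka r^2$. For the second term we have $Y^*Y\le5rT_a(r)$. Lemma \ref{l22} bounds the integral over each horizontal section by $Cr\s^{-1}\Sigma(c\s\ka,T_a(r))$. Integration in $\im z$ proves \eqref{e24}.

Now $\Sigma(\tau,T)=\tau n(\tau,T)+\int_\tau^\infty n(\tau',T)\,d\tau'$. By \eqref{e21}, the monotonicity of $T_a$ and the assumption $p>1$,
$$
\sum_{r\ \mathrm{dyadic}}w_a(r)\Sigma(\tau,T_a(r))\le C\int_0^\infty\Sigma(\tau,T_a(s))\,w_a(s)\,\frac{ds}s\le CM\tau^{1-p}.
$$
On $S_{a,r}$ we have $d\nu\asymp w_a(r)r^{-2}dm$. Summing \eqref{e24} over $r$ and $a$ gives the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{t2}.}
We use only \eqref{e21}. Fix an integer $k>2p$. By \eqref{e22}, $G(A_0-\alpha_1+1)^{-1/2}\in\css_k$. So $B(A_0-z)^{-1}$ and $UF(z)$ belong to $\css_k$, and they have the same nonzero eigenvalues $\mu_j(z)$. Put
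$$
f(z)=\prod_{\omega^k=1}\det{}_k\big(I+\omega B(A_0-z)^{-1}\big)=\prod_j\big(1-(-\mu_j(z))^k\big).
$$
The second equality holds because the exponential factors of the regularized determinants cancel. All $k$ factors are analytic in $\oo$. The one with $\omega=1$ is the regularized perturbation determinant, whose zeros are the points of $\s_\oo(A)$ with their algebraic multiplicities \cite{gkr,si}. Hence $\s_\oo(A)\subset Z_f$, multiplicities included.

By Weyl's inequality between eigenvalues and singular values,
$$
\log|f(z)|\le u(z):=\sum_j\log\big(1+s_j(F(z))^k\big)=\int_0^\infty n(\s,F(z))\,\frac{k\s^{k-1}}{1+\s^k}\,d\s .
$$
Since $k>p$, Lemma \ref{l23} shows that the $\nu$-integral of $u$ over $\{\ka\le\delta\le2\ka\}$ is at most $CM\ka^{2-p}$. This is \eqref{e03} with $K=CM$.

For $z\in\oo_\ka$ with $|z|$ large, we have $\|F(z)\|\le\|W\|/\di(z,\fe)\le1/2$. Then
$$
\big|\log|f(z)|\big|\le2\sum_j|\mu_j(z)|^k\le2\sum_js_j(F(z))^k\le4u(z),
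$$
so \eqref{e04} holds as well. Theorem \ref{t1} gives \eqref{e07}.

By \eqref{e07}, the eigenvalues with $j\le\log(1/\delta)<j+1$ contribute at most $CMh(j)$ to the sum in \eqref{e08}. Summation over $j\ge0$ finishes the proof.
\hfill$\Box$

\section{Applications to complex perturbations of periodic operators}

Condition \eqref{e21} can be checked directly from a bound on the local density of states, by the original argument of Lieb and Thirring \cite{lt}.

\begin{lemma}\label{l31}
Let $A_0$ act in $L^2(X)$, where $X$ is $\br^d$ or $\bz$. Suppose that for $a\in e$ and $s>0$, the kernel of its spectral projection for $[a-s,a+s]$ is bounded on the diagonal by $C\cn_a(s)$. Here $\cn_a(s)=s^{\vartheta_a}$ for $s\le1$ and $\cn_a(s)=s^{\vartheta_\infty}$ for $s\ge1$, with nonnegative exponents. Let $p$ exceed $1$ and all these exponents, and put $\g_a=p-\vartheta_a$, $\g_\infty=p-\vartheta_\infty$. Then \eqref{e21} holds with $M=\|W\|_p^p$ for every bounded function $W\ge0$ in $L^p(X)$.
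\end{lemma}

\begin{proof}
Choose $q<p$ that exceeds $1$ and all the $\vartheta$'s, and put $R=(|A_0-a|+s)^{-1}$. A dyadic decomposition gives $R^q(x,x)\le Cs^{-q}\cn_a(s)$.

Let $W_1=(W-\tau s/2)_+$. Since $\|R\|\le1/s$, we have $R^{1/2}WR^{1/2}\le R^{1/2}W_1R^{1/2}+\tau/2$. The Lieb--Thirring trace inequality \cite{lt} then yields
\begin{align*}
n(\tau,T_a(s))&\le(2/\tau)^q\tr\big(W_1^{q/2}R^qW_1^{q/2}\big)\\
&\le C(\tau s)^{-q}\cn_a(s)\int_X(W-\tau s/2)_+^q\,dx .
\end{align*}
Multiply by $w_a(s)/s$, note that $w_a(s)\cn_a(s)=s^p$, and integrate in $s$. The result is $C\tau^{-p}\|W\|_p^p$.
\end{proof}

\noindent{\it Proof of Corollary \ref{c1}.}
Normalized Bloch functions with energies in a bounded interval are uniformly bounded. So for $s\le1$ the hypothesis of Lemma \ref{l31} follows from \eqref{e09} and the Floquet expansion. For $s\ge1$ it holds with $\vartheta_\infty=d/2$, by the heat kernel bound $e^{-tA_0}(x,x)\le Ct^{-d/2}$, $t\le1$.

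All exponents $\g_a,\g_\infty$ are at least $p-d/2>1/2$. For bounded $V$, the proof of Theorem \ref{t2} therefore applies with $W=|V|$.

For general $V\in L^p$, define $A$ as a form sum and truncate $V$. The truncated operators converge to $A$ in the norm resolvent sense. So each isolated eigenvalue of $A$ is a limit of their eigenvalues with the same total multiplicity. The constants do not depend on the truncation, and the inequalities pass to the limit.
\hfill$\Box$

\medskip\noindent{\it Proof of Corollary \ref{c2}.}
The spectral measure of $J_0$ at any site is absolutely continuous, with density
$$
\frac1\pi\prod_{j=1}^n|x-\xi_j|\prod_{a\in e}|x-a|^{-1/2},\qquad x\in\fe,
$$
where $\xi_j\in[\beta_j,\alpha_{j+1}]$ depend on the site \cite[Ch.~8]{te}. So Lemma \ref{l31} applies with $\vartheta_a=1/2$ and $\vartheta_\infty=0$. It gives $w(\la)\asymp\di^{p-1/2}(\la,e)\langle\la\rangle^{1/2}$.

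By the Cauchy--Schwarz inequality, $B$ is dominated by the diagonal operator $W_j=\sum_k(|B_{jk}|+|B_{kj}|)$. It remains to apply \eqref{e08}.
\hfill$\Box$

\medskip
We now show that the restriction on the exponents is needed.

\begin{proposition}\label{p32}
Let $\fe=[-2,2]$. There are $A_0$, $W$, and $B$ dominated by $W$, such that \eqref{e06} holds with some $M$ for all exponents with $\g_\infty\le p$, while $A_0+B$ has eigenvalues $\la_j>2$ with $\sum_j(\la_j-2)^\g=\infty$ for every $\g<1/2$.
\end{proposition}

\begin{proof}
Write $z=\zeta+1/\zeta$ with $|\zeta|<1$. Let $\Pi$ be the Blaschke product with zeros $\zeta_j=1-1/(j\log^2j)$, $j\ge3$, and put
$$
D(z)=(1-\zeta^2)\,\Pi(\zeta)/\Pi(0).
$$
This function is bounded and analytic in $\oo$, and $D(\infty)=1$. Hence $D(z)=1+\int_{-2}^2\frac{\rho(x)\,dx}{x-z}$, where $2\pi i\rho$ is the jump of $D$. We have $|\rho(x)|\le C\sqrt{4-x^2}$.

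Let $A_0$ be multiplication by $x$ in $L^2(-2,2)$. Factor $\rho=\varphi\psi$ with $\varphi=|\psi|=|\rho|^{1/2}$, and put
$$
B=\langle\cdot,\varphi\rangle\psi,\qquad W=\langle\cdot,\varphi\rangle\varphi+\langle\cdot,\psi\rangle\psi .
$$
Then $D$ is the perturbation determinant of $A_0+B$. Its zeros satisfy $\la_j-2\asymp(j\log^2j)^{-2}$.

On the other hand, $\|F(E)\|\le2\int|\rho(x)|\,|x-E|^{-1}dx\le C$ for real $E\notin\fe$. So $A_0+tW$ has no eigenvalues outside $\fe$ for small $|t|$. For all $t$ it has at most two, of modulus at most $2+C|t|$. This gives \eqref{e06}.
\end{proof}

\section{An interval of eigenvalues}

We prove Theorem \ref{t3} by separating variables in complex parabolic coordinates. Let $0<k\le k_0=\sqrt{E_0}$ and $d\ge2$. Denote by $\Lambda(k)$ the lowest eigenvalue of
$$
-\Delta_y+k^2|y|^2-\frac g{1+|y|^2}\qquad\text{in }L^2(\br^{d-1}).
$$
It increases with $k$, and $\Lambda(k_0)\to-\infty$ as $g\to\infty$. So we can fix $g$ with
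\begin{equation}\label{e41}
\Lambda(k)<-2k,\qquad 0<k\le k_0 .
\end{equation}

The ground state is positive, radial and real-analytic, so it has the form $\varphi(|y|^2)$ with $\varphi$ analytic at $0$. The function $\varphi$ solves
\begin{equation}\label{e42}
\mathcal L\varphi:=4\tau\varphi''+2(d-1)\varphi'=\Big(k^2\tau-\frac g{1+\tau}-\Lambda(k)\Big)\varphi .
\end{equation}
The only singular point of this equation in $\re\tau>-1$ is $\tau=0$. Hence $\varphi$ extends analytically to this half-plane.

Infinity is an irregular singular point of rank one, and $\varphi$ is the solution that is recessive along the positive axis. By the classical asymptotics \cite[Ch.~7]{ol}, $\varphi(\tau)\sim\mathrm{const}\cdot e^{-k\tau/2}\tau^{-s}$ uniformly in $|\arg\tau|\le\pi/2$, where
$$
s=\frac{d-1}4-\frac{\Lambda(k)}{4k}>\frac{d+1}4
$$
by \eqref{e41}. In particular,
\begin{equation}\label{e43}
|\varphi(\tau)|\le C|1+\tau|^{-s},\qquad\re\tau\ge0 .
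\end{equation}

For $x\in\br^d$, put $\xi=(b-1)/2+ix_1$ and $\eta=|x'|^2$, and define $\tau_1,\tau_2$ by
$$
\tau_1+\tau_2=2\xi,\qquad\tau_1\tau_2=\eta .
$$
The product is nonnegative and the sum has nonnegative real part, so $\re\tau_{1},\re\tau_2\ge0$. Moreover,
\begin{equation}\label{e44}
(1+\tau_1)(1+\tau_2)=b+|x'|^2+2ix_1 .
\end{equation}
Set $\psi(x)=\varphi(\tau_1)\varphi(\tau_2)$. Being symmetric in $\tau_1,\tau_2$, it is an analytic function of $(\xi,\eta)$, and so is smooth in $x$. It is not identically zero, since $\psi(x_1,0)=\varphi(0)\varphi(2\xi)$.

Let $\mathcal L_j$ be the operator $\mathcal L$ in the variable $\tau_j$. From $\partial_{\tau_1}=\frac12\partial_\xi+\tau_2\partial_\eta$ and $\partial_{\tau_2}=\frac12\partial_\xi+\tau_1\partial_\eta$ we obtain, on functions of $(\xi,\eta)$,
$$
\mathcal L_1-\mathcal L_2=(\tau_1-\tau_2)\big(\partial_\xi^2-4\eta\partial_\eta^2-2(d-1)\partial_\eta\big)=-(\tau_1-\tau_2)\Delta_x .
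$$
By \eqref{e42} and \eqref{e44}, wherever $\tau_1\ne\tau_2$,
$$
-\Delta\psi=\Big(k^2+\frac g{(1+\tau_1)(1+\tau_2)}\Big)\psi=(k^2-V_b)\psi .
$$
By continuity this holds everywhere.

Scaling $x_1$ by $b$ and $x'$ by $b^{1/2}$ shows that
\begin{equation}\label{e45}
\int_{\br^d}\big|b+|x'|^2+2ix_1\big|^{-q}\,dx=C_{q,d}\,b^{(d+1)/2-q}<\infty,\qquad q>\frac{d+1}2 .
\end{equation}
With $q=2s$, relations \eqref{e43}--\eqref{e45} give $\psi\in L^2$, and then the equation gives $\psi\in H^2$. So $k^2$ is an eigenvalue. With $q=p$, \eqref{e45} gives $\|V_b\|_p\to0$.

For $d=1$, take $g>2k_0$, and let $\varphi$ be the recessive solution of $4\varphi''=(k^2+g/(1+\tau))\varphi$. It is analytic in $\re\tau>-1$ and satisfies \eqref{e43} with $s=g/(4k)>1/2$. Then $\psi(x)=\varphi(b-1+2ix)$ is an eigenfunction with eigenvalue $k^2$. Theorem \ref{t3} is proved.
\hfill$\Box$

\end{document}
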